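\documentclass[11pt, notitlepage]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{result}{Result}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\tc}{\tilde{c}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Curvature Bounds in Asymptotically Weyl-Invariant Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asymptotically Weyl-invariant gravity is a Palatini $F(\cR)$ theory whose exponent runs from one to two. It has been argued that the curvature of its Einstein-frame metric $F'(\cR)g_{\mu\nu}$ is finite at the big bang, if the Weyl tensor vanishes there. We derive finiteness from the field equations, without this assumption, for fluids that become conformal at high temperature. The mechanism is a limiting Einstein-frame temperature. In a stable theory such a limit is necessary for finite curvature and forces $F\propto\cR^{2}$ in the ultraviolet. For every fluid in our class we construct a Lagrangian that has this limit and a well-posed Cauchy problem. The big bang is then a smooth spacelike hypersurface on which all Einstein-frame curvature invariants are finite. This is proved for every non-tilted homogeneous cosmology, including Bianchi IX, and for an open set of data without symmetry on any closed three-manifold. We also bound the Kretschmann scalar for arbitrarily large trapped data with spherical or plane symmetry. The Jordan-frame metric remains singular, and neither frame is geodesically complete.
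\end{abstract}

\section{Introduction}

General relativity describes the expanding universe very accurately, but it cannot describe how the expansion began. Followed into the past, its solutions typically develop unbounded curvature. Matter is not the main cause. The generic singularity is expected to be dominated by the Weyl tensor, which diverges through an endless sequence of anisotropic oscillations~\cite{BKL}. The early universe that we observe looks very different, which led Penrose to postulate that the Weyl tensor vanishes, or at least stays under control, at the big bang~\cite{Penrose}.

One way to address both problems is to let local scale lose its meaning at high curvature. This is the idea behind asymptotically Weyl-invariant gravity (AWIG), proposed by Coumbe~\cite{Coumbe19}. Its Lagrangian is a power $\cR^{h}$ of the Palatini curvature scalar. The exponent runs from the Einstein--Hilbert value $h=1$ to the value $h=2$, at which the action is Weyl invariant~\cite{Edery}. Ref.~\cite{Coumbe19} argued that as $h\to2$ the Ricci scalar, squared Ricci tensor and Kretschmann scalar of the metric $\tg_{\mu\nu}=F'(\cR)g_{\mu\nu}$ tend to $1/2$, $1/16$ and $1/24$.

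That argument does not follow a solution to the big bang. The second value presupposes a Ricci tensor proportional to the metric, and the third also presupposes a vanishing Weyl tensor. The most dangerous part of the curvature is therefore removed by hypothesis. Black holes were discussed only heuristically, and the Cauchy problem for $1<h<2$ was left open. Later work has studied the flat isotropic dynamics of AWIG, leaving out the Kretschmann scalar~\cite{Coumbe21}, and the counterterms of its ultraviolet endpoint~\cite{Coumbe26}.

Neighbouring theories show that anisotropy is a real obstacle. A Palatini $\cR^{2}$ term flattens scalar potentials~\cite{Enckell} and changes the singularities of isotropic models~\cite{Stachowski}. However, the known Palatini $F(\cR)$ bounces with $F'\to0$ have divergent shear once isotropy is dropped, and regular Bianchi I bounces were obtained by adding a Ricci-squared term~\cite{Barragan}. In metric quadratic gravity an isotropic singularity is stable within certain Bianchi classes~\cite{BarrowHervik} and against linear inhomogeneous perturbations~\cite{BarrowMiddleton}, but the field equations are of fourth order. Whether isotropic singularities are typical in modified gravity appears as an open problem in Ref.~\cite{Coley}.

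Here we show that AWIG can control the whole curvature tensor at the nonlinear level. The reason is simple. Particle masses give a hot plasma an energy trace proportional to $T^{2}$, where $T$ is the temperature. For $F=\cR+\alpha\cR^{2}$ this makes $F'$ grow like $T^{2}$, so the Einstein-frame temperature $T/\sqrt{F'}$ has a finite limit. Entropy is conserved, and so a fluid element reaches $T=\infty$ while its volume, measured with $\tg$, is still positive. In the cases treated below, this finite compression is too small for the Weyl tensor to diverge.

We use the criterion of Ref.~\cite{Coumbe19} throughout: curvature means the curvature of the independent connection, contracted with $\tg$. Section~\ref{model} constructs the models. Section~\ref{sing} treats the Ricci invariants of arbitrary solutions, and then the full curvature of homogeneous cosmologies, cosmologies without symmetry and black hole interiors. Section~\ref{disc} discusses what these results do and do not imply.

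\section{The model}\label{model}

\subsection{Action}

We take a metric of signature $(-+++)$, an independent torsion-free connection, and the action
\begin{equation}
\mathcal{S}=\frac{1}{2\kappa}\int F(\cR)\sqrt{-g}\,d^{4}x+\mathcal{S}_{m}(g_{\mu\nu},\psi),\qquad \cR=g^{\mu\nu}\cR_{\mu\nu}(\Gamma).
\end{equation}
The function $F$ is smooth on $[0,\infty)$, with $F(0)=0$, $F'(0)=1$ and $F'>0$. As in Refs.~\cite{Coumbe21,Coumbe26}, the exponent runs with the curvature itself. We define it by
\begin{equation}
h(\cR)=\frac{\cR F'}{F}.
\end{equation}
Then $F(\cR)=F(\cR_{0})(\cR/\cR_{0})^{\bar h}$, where $\bar h$ is an average of $h$ over $\ln\cR$ and has the same limits. Our assumptions give $h\to1$ as $\cR\to0$. The limit $h\to2$ will be derived.

Matter is a perfect fluid at zero chemical potential. It is specified by a smooth pressure $p(T)$ on $T>0$ with $p(0^{+})=0$. The entropy density is $s=dp/dT>0$ and the energy density is $\rho=Ts-p$. We write
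\begin{equation}
\Theta=\rho-3p,\qquad N=\frac{s}{T^{3}},\qquad \nu=\frac{d\ln N}{d\ln T}.
\end{equation}
Here $N$ counts the active degrees of freedom. The squared sound speed is $1/(3+\nu)$, and $d\Theta/dT=\nu s$. We call the fluid \emph{hot} if
\begin{equation}\label{hot}
\nu\ \text{is positive and bounded},\qquad \nu\to0\quad\text{and}\quad N\to N_{\infty}<\infty\quad\text{as }T\to\infty .
\end{equation}
In other words, the sound speed stays below the conformal value, and the fluid becomes conformal at high temperature. Every ideal gas of finitely many bosons and fermions, with at least one massless and one massive species, is hot.\footnote{A species of mass $M$ contributes to $T\,dN/dT$ a positive multiple of $(M/T)^{2}\int_{0}^{\infty}y^{2}\sinh^{-2}(x/2)\,dy$, where $x^{2}=y^{2}+M^{2}/T^{2}$ and $\cosh$ replaces $\sinh$ for fermions. This vanishes as $T\to0$ and is $O(T^{-2})$ as $T\to\infty$. The massless species bounds $N$ away from zero.} Since $p/T^{4}\to N_{\infty}/4$, a hot fluid satisfies
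\begin{equation}\label{conf}
\Theta/T^{4}=N-4p/T^{4}\to0\qquad\text{as }T\to\infty .
\end{equation}
All solutions below are smooth and have $T>0$ everywhere.

\subsection{Field equations}

The connection equation says that $\Gamma$ is the Levi-Civita connection of $\tg_{\mu\nu}=F'g_{\mu\nu}$~\cite{Sotiriou}. The Kretschmann scalar is therefore an ordinary scalar, the projective ambiguity of Ref.~\cite{Bejarano} being fixed by the absence of torsion. The metric equation and its trace are
\begin{equation}\label{field}
F'\cR_{\mu\nu}-\tfrac12Fg_{\mu\nu}=\kappa\left[(\rho+p)u_{\mu}u_{\nu}+p\,g_{\mu\nu}\right],\qquad 2F-\cR F'=\kappa\Theta .
\end{equation}
By a \emph{model} we mean a function $F$ and a hot fluid for which the trace equation has a smooth solution $\cR(T)$ on all of $T>0$, with $\cR(0^{+})=0$. We work on this branch, which is the one connected to general relativity, and write $\phi(T)=F'(\cR(T))$.

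It is known that~(\ref{field}) is Einstein's equation for $\tg$ with a different perfect fluid~\cite{Capozziello}. With $\tilde u_{\mu}=\sqrt{\phi}\,u_{\mu}$, it reads
\begin{equation}\label{einstein}
\tilde G_{\mu\nu}=\kappa\left[(\trho+\tp)\tilde u_{\mu}\tilde u_{\nu}+\tp\,\tg_{\mu\nu}\right],\qquad
\trho=\frac{\rho}{\phi^{2}}+U,\quad \tp=\frac{p}{\phi^{2}}-U,\quad U=\frac{\cR\phi-F}{2\kappa\phi^{2}} .
\end{equation}
To find the thermodynamics of this fluid, define
\begin{equation}
\tT=\frac{T}{\sqrt{\phi}},\qquad \ts=\frac{s}{\phi^{3/2}}=N\tT^{3},\qquad \epsilon=\frac{d\ln\tT}{d\ln T}.
\end{equation}
The trace equation gives $dU=\Theta\,d\phi/(2\phi^{3})$. Hence $d\tp=s\,dT/\phi^{2}-Ts\,d\phi/(2\phi^{3})$, and we obtain
\begin{equation}\label{thermo}
d\tp=\ts\,d\tT,\qquad \trho+\tp=N\tT^{4},\qquad d\trho=\tT\,d\ts,\qquad
\tc^{2}\equiv\frac{d\tp}{d\trho}=\frac{\epsilon}{3\epsilon+\nu}.
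\end{equation}

We call a model \emph{stable} if $\tc^{2}$ is positive and finite at every temperature. A negative value would make short waves grow arbitrarily fast. As $T\to0$ we have $d\cR/d\ln T=\kappa\nu NT^{4}/(F'-\cR F'')\to0$, and so $\epsilon\to1$. By~(\ref{thermo}) and continuity, stability is thus equivalent to $\epsilon>0$ everywhere. In a stable model $0<\tc^{2}<1/3$, and $\tT$ increases from zero to a limit
\begin{equation}
T_{*}=\lim_{T\to\infty}\tT\in(0,\infty].
\end{equation}

In a stable model the passage to the Einstein frame can also be reversed. Given a solution of~(\ref{einstein}) with $\tT<T_{*}$, recover $T$ from $\tT$ and set $g=\tg/\phi(T)$. The trace of~(\ref{einstein}) gives $g^{\mu\nu}\cR_{\mu\nu}=\kappa\Theta/\phi+4\kappa\phi U=\cR(T)$. Thus $F'$ does equal $\phi$, and~(\ref{field}) follows. The Euler equations
\begin{equation}\label{euler}
\partial_{\mu}\left(\sqrt{-g}\,s\,u^{\mu}\right)=0,\qquad u^{\mu}\left[\partial_{\mu}(Tu_{\nu})-\partial_{\nu}(Tu_{\mu})\right]=0
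\end{equation}
have the same form in both frames. A stable model is therefore exactly the Einstein--Euler system on the range $0<\tT<T_{*}$.

\subsection{The limiting temperature}\label{limit}

We call a model \emph{regular} if it is stable, $T_{*}$ is finite, and $N$ extends smoothly past $T_{*}$ as a function of $\tT$. This is a condition on the Lagrangian and the equation of state, not on solutions. We now give two ways of meeting it.

The first uses the simplest interpolation between $h=1$ and $h=2$, namely $F=\cR+\alpha\cR^{2}$ with $\alpha>0$. Let the hot fluid have $p=T^{4}P(z)$, where $z=T^{-2}$, $P$ is smooth on $[0,\infty)$ and $P'(0)<0$. The last condition says that the leading correction to radiation is a mass term. Then $\cR=\kappa\Theta$ and $\Theta=-2T^{2}P'$, so that
\begin{equation}
\tT^{-2}=z-4\alpha\kappa P'(z),\qquad N=4P-2zP' .
\end{equation}
If $4\alpha\kappa P''<1$ on $[0,\infty)$, the first relation is smoothly invertible up to and including $z=0$. The model is then regular, with $T_{*}^{-2}=4\alpha\kappa|P'(0)|$. An explicit example, with $A_{0},A_{1}>0$, is
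\begin{equation}\label{example}
p=A_{0}T^{4}+\frac{A_{1}T^{6}}{T^{2}+M^{2}},\qquad 8\alpha\kappa A_{1}M^{4}<1,\qquad T_{*}=\frac{1}{2M\sqrt{\alpha\kappa A_{1}}}.
\end{equation}
This fluid is hot, since $N\geq4A_{0}$ and $N\nu=4A_{1}y(1+3y)/(1+y)^{3}$ with $y=M^{2}/T^{2}$. The parameters need only satisfy an inequality.

The second construction works for any hot fluid. It is needed for exact ideal gases, whose expansions in $z$ contain non-smooth terms. Choose $T_{1}$ so large that $\nu\leq1$ for $T\geq T_{1}$. Let $\chi(T)$ rise smoothly from $0$ on $T\leq T_{1}$ to $1$ on $T\geq2T_{1}$. Prescribe
\begin{equation}\label{eps}
\epsilon=1-\chi+\chi\nu\in(0,1],
\end{equation}
and integrate it with $\tT=T$ at low temperature. For $T\geq2T_{1}$ this gives $\tT\propto N$. Thus $T_{*}$ is finite and $N$ is a linear function of $\tT$ near $T_{*}$. Now define
\begin{equation}\label{construct}
\phi=\frac{T^{2}}{\tT^{2}},\qquad \cR=\kappa\phi\int_{0}^{T}\frac{\nu s}{\phi^{2}}\,dT,\qquad F=\tfrac12\left(\cR\phi+\kappa\Theta\right).
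\end{equation}
The function $\phi$ is non-decreasing and unbounded, so $T\mapsto\cR$ is a diffeomorphism of $(0,\infty)$. The second definition gives $\phi\,d\cR-\cR\,d\phi=\kappa\,d\Theta$, and the third then gives $dF=\phi\,d\cR$. Hence $F$ is a smooth function of $\cR$ with $F'=\phi$, and the third definition is the trace equation. For $T\leq T_{1}$ we have $F=\cR$ exactly.

\begin{result}\label{r1}
For every hot fluid there is a Lagrangian, given by~(\ref{eps}) and~(\ref{construct}), that makes the model regular. It can be chosen to agree with general relativity up to any prescribed temperature. The Lagrangian $\cR+\alpha\cR^{2}$, $\alpha>0$, gives a regular model for every hot fluid with $p=T^{4}P(T^{-2})$, where $P$ is smooth on $[0,\infty)$, $P'(0)<0$ and $4\alpha\kappa P''<1$.
\end{result}

In a regular model $\tc^{-2}=3+d\ln N/d\ln\tT=3+\nu/\epsilon$ is continuous on $(0,T_{*}]$ and bounded near zero. Therefore
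\begin{equation}\label{c0}
0<c_{0}\leq\tc\leq1/\sqrt3
\end{equation}
for some constant $c_{0}$. We denote the values of $\trho$, $\tp$ and $\ts$ at $T_{*}$ by $\rho_{*}$, $p_{*}$ and $s_{*}$. As a mathematical device, we continue the equation of state slightly past $T_{*}$, keeping $0<\tc<1$, and call the resulting Einstein--Euler equations the \emph{extended system}.

\section{Application to curvature singularities}\label{sing}

\subsection{Ricci invariants}

We begin with an arbitrary solution of any stable model. Both $p$ and $U$ vanish at zero temperature, so~(\ref{thermo}) gives $\tp=\int_{0}^{\tT}N\tT^{3}d\tT$. Since $N$ increases,
\begin{equation}\label{energy}
0<\tp<\tfrac14N\tT^{4},\qquad 3\tp<\trho<N\tT^{4}.
\end{equation}
The eigenvalues of $\tR^{\mu}{}_{\nu}$ are $-\kappa(\trho+3\tp)/2$ and, three times, $\kappa(\trho-\tp)/2$. Each is smaller in modulus than $\frac34\kappa N\tT^{4}$. On the other hand, the trace-free part of~(\ref{einstein}) gives
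\begin{equation}\label{tracefree}
\tR_{\mu\nu}\tR^{\mu\nu}-\tfrac14\tR^{2}=\tfrac34\kappa^{2}N^{2}\tT^{8}.
\end{equation}
The Ricci invariants therefore stay bounded as $T\to\infty$ if and only if $T_{*}$ is finite.

Suppose that it is. The scalar $\tR=\cR/\phi=\kappa(\trho-3\tp)$ is positive and bounded, and it increases with $T$ because $\tc^{2}<1/3$. It has a limit $R_{*}>0$. Since $\phi=T^{2}/\tT^{2}\to\infty$, we have $\cR\to\infty$. Moreover $\Theta/\phi^{2}=\tT^{4}\Theta/T^{4}\to0$ by~(\ref{conf}). The trace equation now yields
\begin{equation}\label{h2}
h=\frac{2}{1+\kappa\Theta/(\phi^{2}\tR)}\to2,\qquad \frac{F}{\cR^{2}}=\frac{1}{h\tR}\to\frac{1}{2R_{*}} .
\end{equation}

\begin{result}\label{r2}
In a stable model, $\tR_{\mu\nu}\tR^{\mu\nu}$ stays bounded as $T\to\infty$ if and only if $T_{*}<\infty$. In that case the theory is asymptotically Weyl invariant, with $h\to2$ and $F\sim\cR^{2}/(2R_{*})$. At every point of every solution, the Ricci eigenvalues are then smaller in modulus than $\frac34\kappa N_{\infty}T_{*}^{4}$.
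\end{result}

The ultraviolet symmetry postulated in Ref.~\cite{Coumbe19} is thus a consequence of stability and finite curvature. The converse is false. Take the fluid~(\ref{example}) and use $\epsilon=1-\frac34\chi$ in~(\ref{construct}). Then $\phi\propto T^{3/2}$ at high temperature while $\Theta$ grows like $T^{2}$. So $\tR$ converges and~(\ref{h2}) still holds, but $T_{*}=\infty$ and~(\ref{tracefree}) diverges.

Equation~(\ref{tracefree}) also shows that the limits $\tR=1/2$ and $\tR_{\mu\nu}\tR^{\mu\nu}=1/16$ cannot both be reached in a stable model, since they make its left side vanish. Note too that $\Theta$ increases with $T$. What vanishes in the ultraviolet is the ratio $\Theta/T^{4}$, and not the trace itself as required in Refs.~\cite{Coumbe21,Coumbe26}.

\subsection{Homogeneous cosmologies}

We next turn to the full curvature tensor, for which the dynamics must be used. From here on the model is regular. Consider $\tg=-dt^{2}+\gamma(t)$ of any Bianchi type or of Kantowski--Sachs type, with the fluid at rest on the homogeneous slices. Let $V$ be the volume factor, $K=\frac12\gamma^{-1}\dot\gamma$ and $\theta=\tr K=\dot V/V$. In an invariant frame the field equations are ordinary differential equations, and they include
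\begin{equation}\label{hom}
\dot K^{i}{}_{j}+\theta K^{i}{}_{j}+{}^{3}\!R^{i}{}_{j}=\tfrac{\kappa}{2}(\trho-\tp)\delta^{i}_{j},\qquad
\tr K^{2}={}^{3}\!R+\theta^{2}-2\kappa\trho,\qquad \ts V=\text{const}.
\end{equation}
Taking the trace and using~(\ref{energy}) gives
\begin{equation}\label{hom2}
\ddot V/V=-{}^{3}\!R+\tfrac{3\kappa}{2}(\trho-\tp)\geq-{}^{3}\!R,\qquad
\dot\theta=-\tr K^{2}-\tfrac{\kappa}{2}(\trho+3\tp)<-\theta^{2}/3 .
\end{equation}
Let $(t_{-},t_{+})$ be the maximal interval of existence with $\tT<T_{*}$. If $\theta(t_{0})>0$, the second inequality gives $t_{-}\geq t_{0}-3/\theta(t_{0})$. Otherwise $\theta$ is negative at later times and $t_{+}$ is finite. Every solution thus has a finite end. By time reversal it is enough to study a finite $t_{-}$, which we do on $(t_{-},t_{0}]$ with a continuation argument of the kind used in Ref.~\cite{RendallHom}.

First, $V$ is bounded below, because $\ts<s_{*}$. It is bounded above because $\theta\geq\theta(t_{0})$.

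Second, ${}^{3}\!R$ is bounded above. For Bianchi types other than IX one has ${}^{3}\!R\leq0$, and for type IX one has ${}^{3}\!R\leq\text{const}\cdot V^{-2/3}$~\cite{Wald83}. In the Kantowski--Sachs case write $\gamma=\ell^{2}dx^{2}+r^{2}d\omega^{2}$, so that $V=\ell r^{2}$, ${}^{3}\!R=2/r^{2}$ and ${}^{3}\!R^{x}{}_{x}=0$. The $xx$ component of~(\ref{hom}) is
\begin{equation}
\frac{d}{dt}\left(V\dot\ell/\ell\right)=\tfrac{\kappa}{2}(\trho-\tp)V .
\end{equation}
The right side is bounded, so $\ln\ell$ is bounded and $r^{2}=V/\ell$ stays away from zero.

Third, integrating the first inequality of~(\ref{hom2}) from $t$ to $t_{0}$ now bounds $\dot V(t)$ above. Hence $\theta$ is bounded, and the constraint in~(\ref{hom}) bounds $\tr K^{2}$. For any invariant vector $X$ we have $|\frac{d}{dt}\ln\gamma(X,X)|\leq2(\tr K^{2})^{1/2}$, so $\gamma$ stays in a compact set of positive-definite matrices. The bounds on $V$ keep $\tT$ in a compact subset of $(0,T_{*}]$.

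The solution therefore continues smoothly through $t_{-}$ in the extended system. By maximality, $\tT(t_{-})=T_{*}$. Finally, $V(t)>V(t_{-})$ for $t>t_{-}$ and $\theta$ is decreasing, so $\theta(t_{-})>0$.

\begin{result}\label{r3}
In a regular model, every non-tilted Bianchi or Kantowski--Sachs solution has a big bang or a big crunch at finite time. At each such end $T\to\infty$ and $h\to2$, while $\tg$ and the connection extend smoothly, with $\tT=T_{*}$ and $d\tT/dt\neq0$. The Riemann tensor of $\tg$ and all its covariant derivatives have finite limits there.
\end{result}

There are no exceptional data. In particular, no Bianchi VIII or IX solution undergoes an infinite sequence of Mixmaster oscillations at the big bang.

\subsection{Cosmologies without symmetry}

We now drop all symmetry. We use two standard properties of the Einstein--Euler equations with a smooth equation of state, $\trho+\tp>0$ and $0<\tc<1$~\cite{Choquet,Friedrich,Kato,HawkingEllis}. The first is that smooth data satisfying the constraints have a unique maximal globally hyperbolic development. The second is Cauchy stability. Given a compact region $Q$ of a development, there is a compact part of the initial surface such that all data sufficiently $C^{\infty}$-close on that part have a development containing a copy of $Q$, with fields as $C^{1}$-close as desired. We apply both properties to the extended system.

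Take data with $\tT<T_{*}$ on a closed three-manifold $\Sigma$. We say that they have a \emph{regular big bang} if their development contains a smooth spacelike Cauchy surface $B$, in the past of $\Sigma$, such that
\begin{equation}
\tT=T_{*}\ \text{ and }\ d\tT\neq0\ \text{ on }B,\qquad \tT<T_{*}\ \text{ between }B\text{ and }\Sigma .
\end{equation}
The past of $\Sigma$ in AWIG is then exactly the slab between these surfaces, and $T\to\infty$ at $B$. The closed slab is compact and $\tg$ is smooth on it. Every polynomial invariant of the Riemann tensor and its covariant derivatives is therefore bounded on the whole past of $\Sigma$.

This property can be checked one fluid line at a time. Call a fluid line \emph{good} if, followed back from $\Sigma$, it reaches $\tT=T_{*}$, and $d\tT$ is timelike at the first point where it does so. At that point $\tilde u(\tT)\neq0$, so the line crosses the level $T_{*}$ transversally. These conditions are $C^{1}$-open on a compact neighbourhood of the segment concerned. By Cauchy stability, a good line stays good under small changes of its starting point and of the data on a compact set.

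Suppose that every line is good. By the implicit function theorem the first crossing time is a smooth function on $\Sigma$. Its graph $B$ is a compact hypersurface, and it is spacelike because $d\tT$ is timelike. The fluid lines fill a compact slab with boundary $\Sigma\cup B$. A past-inextendible causal curve from $\Sigma$ cannot remain in a compact set, so it leaves the slab through $B$. It cannot return, since past-directed causal curves cross $B$ only outwards and meet $\Sigma$ only once. Hence $B$ is a Cauchy surface and the big bang is regular. The converse is immediate. As $\Sigma$ is compact, having a regular big bang is an open condition on the data.

We can now exhibit a large family of such data. Let $\gamma$ be any Riemannian metric on $\Sigma$, and let $K^{i}{}_{j}$ be any smooth $\gamma$-symmetric tensor field with
\begin{equation}\label{Kcond}
\tr K>0,\qquad 0<(\tr K)^{2}-\tr K^{2}<2\kappa\rho_{*}.
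\end{equation}
Use $L^{2}\gamma$ as the spatial metric and $K^{i}{}_{j}$ as the expansion tensor. The constraints then fix the energy and momentum densities, with
\begin{equation}
2\kappa E=(\tr K)^{2}-\tr K^{2}+L^{-2}\,{}^{3}\!R[\gamma],\qquad |J|=O(L^{-1}).
\end{equation}
For a fluid of velocity $v$ these are $E=(\trho+\tp v^{2})/(1-v^{2})$ and $J=(\trho+\tp)v/(1-v^{2})$. The map $(\tT,v)\mapsto(E,J)$ has invertible derivative at $v=0$, and $\trho$ increases from $0$ to $\rho_{*}$. For large $L$ the constraints are therefore solved by smooth fields $\tT<T_{*}$ and $v=O(L^{-1})$.

For large $L$ every fluid line of these data is good. If not, there are $L_{n}\to\infty$ and points $x_{n}\to x$ whose lines are not good. Use normal coordinates for $L_{n}^{2}\gamma$ centred at $x_{n}$. Along a subsequence, the data converge smoothly on compact subsets of $\mathbb{R}^{3}$ to a flat metric, the constant tensor $K(x)$ and a fluid at rest with $\tT<T_{*}$. These are expanding Bianchi I data, whose fluid lines are good by Result~\ref{r3}. The line through $x_{n}$ is then good for large $n$, which is a contradiction.

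We may also prescribe the geometry of the big bang itself. Take any vacuum data of general relativity on $\Sigma$ with metric $\gamma$, shear $\Pi$ and constant mean curvature $\tau$. They satisfy ${}^{3}\!R+\frac23\tau^{2}-|\Pi|^{2}=0$ and $\operatorname{div}\Pi=0$. Add a fluid at rest with $\tT=T_{*}$, and replace $\tau$ by
\begin{equation}
\theta=\sqrt{\tau^{2}+3\kappa\rho_{*}} .
\end{equation}
The constraints of the extended system then hold. Since $\tilde u(\ln\ts)=-\theta<0$, we have $\tT<T_{*}$ immediately to the future. The original surface is thus a regular big bang for any nearby later slice.

\begin{result}\label{r4}
In a regular model, on any closed three-manifold:
\begin{enumerate}[label=(\alph*)]
\item the data with a regular big bang form a $C^{\infty}$-open set of solutions of the constraints;
\item for every $\gamma$ and every $K$ obeying~(\ref{Kcond}), this set contains the data $(L^{2}\gamma,K)$ for all sufficiently large $L$;
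\item the metric and shear of any vacuum data of constant mean curvature occur as the metric and shear of a regular big bang.
\end{enumerate}
For all these solutions, every polynomial curvature invariant of $\tg$, of any derivative order, is bounded back to the big bang.
\end{result}

Part~(b) is not restricted to perturbations of one homogeneous solution. The eigenvalues and eigenvectors of $K$ may vary freely over $\Sigma$, subject only to~(\ref{Kcond}). The shear may be arbitrarily large, with expansion rates as close as we like to those of any vacuum Kasner solution. This includes the regime in which general relativity is expected to oscillate.

Part~(c) shows that the Weyl tensor need not vanish at the big bang. Every closed three-manifold carries a metric of constant negative scalar curvature~\cite{Aubin}, which gives vacuum data with $\Pi=0$. By the Gauss equation, the electric Weyl tensor on $B$ is then the trace-free Ricci tensor of $\gamma$. This is non-zero unless $\gamma$ is hyperbolic, and rescaling $\gamma$ makes it arbitrarily large. Any bound on the Weyl tensor must therefore depend on the data.

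\subsection{Black hole interiors}

With spherical or plane symmetry we can allow arbitrarily large gradients and obtain an explicit bound. Consider a globally hyperbolic solution
\begin{equation}
\tg=g_{(2)}+r^{2}d\omega_{k}^{2},
\end{equation}
where $d\omega_{k}^{2}$ has constant curvature $k=1$ or $k=0$, and the fluid shares the symmetry and moves orthogonally to the orbits. In this subsection $u$ denotes the $\tg$-unit fluid velocity, $e$ the unit radial vector orthogonal to it, and $c=\tc$. Define the null convergences $x_{\pm}$ and the Misner--Sharp mass $m$ by
\begin{equation}\label{mass}
x_{\pm}=-(u\pm e)r,\qquad \frac{2m}{r}=k+x_{+}x_{-}.
\end{equation}
Let $S$ be a compact acausal spacelike curve in the two-dimensional quotient, either a segment or a circle. Assume that its orbits are trapped, meaning $x_{\pm}>0$ on $S$. We work in the future domain of dependence $D^{+}(S)$.

Einstein's equations fix the Hessian of $r$ in the quotient~\cite{Misner},
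\begin{equation}\label{hess}
\nabla^{2}r(u,u)=-\frac{m}{r^{2}}-\frac{\kappa r\tp}{2},\qquad
\nabla^{2}r(e,e)=\frac{m}{r^{2}}-\frac{\kappa r\trho}{2},\qquad \nabla^{2}r(u,e)=0 .
\end{equation}
Write $\nabla_{u}u=a\,e$ and $\nabla_{e}u=b\,e$, so that $\nabla_{u}e=a\,u$ and $\nabla_{e}e=b\,u$. Then~(\ref{hess}) becomes
\begin{equation}\label{xeq}
u(x_{\pm})=\pm a\,x_{\pm}+\frac{m}{r^{2}}+\frac{\kappa r\tp}{2},\qquad
e(x_{\pm})=\pm b\,x_{\pm}\mp\left(\frac{m}{r^{2}}-\frac{\kappa r\trho}{2}\right).
\end{equation}
In particular $(u\pm e)x_{\pm}=(b\pm a)x_{\pm}+\frac{\kappa}{2}r(\trho+\tp)$. Integrating along the null curves from $S$ shows that $x_{\pm}>0$ throughout $D^{+}(S)$. Hence $m>0$ and $u(r)<0$ there.

Equations~(\ref{mass}) and~(\ref{xeq}) give $u(m)=-\frac{\kappa}{2}r^{2}\tp\,u(r)$. Since $\tp<p_{*}$, the quantity $m+\kappa p_{*}r^{3}/6$ decreases along the fluid lines. Therefore
\begin{equation}\label{m1}
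m\leq m_{1}\equiv\max_{S}\left(m+\tfrac16\kappa p_{*}r^{3}\right).
\end{equation}

It remains to keep $r$ away from zero. The difficulty is that we have no bound on the acceleration $a$ or the radial expansion $b$. They can be eliminated by following sound waves, as in the method of Riemann invariants~\cite{RendallStahl}. Define
\begin{equation}
\Phi=-\int_{\ts}^{s_{*}}c\,d\ln\ts\leq0,\qquad D_{\pm}=u\pm c\,e .
\end{equation}
The Euler equations read $u(\ln\ts)=-b+(x_{+}+x_{-})/r$ and $c^{2}e(\ln\ts)=-a$. Together with~(\ref{xeq}) they give
\begin{align}
D_{\pm}\Phi&=-(cb\pm a)+\frac{c(x_{+}+x_{-})}{r},\\
D_{\pm}\ln x_{\pm}&=(cb\pm a)+\frac{1}{x_{\pm}}\left[\frac{(1-c)m}{r^{2}}+\frac{\kappa r}{2}(\tp+c\trho)\right],\\
D_{\pm}\ln r&=-\frac{(1+c)x_{\pm}+(1-c)x_{\mp}}{2r}<0 .\label{Dr}
\end{align}
The unknown terms cancel in the sum of the first two lines. The matter term is positive and $2m\geq rx_{+}x_{-}$, so
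\begin{equation}\label{sum}
D_{\pm}\left(\Phi+\ln x_{\pm}\right)>\frac{2c\,x_{\pm}+(1+c)x_{\mp}}{2r}.
\end{equation}
With $c_{0}$ as in~(\ref{c0}), set
\begin{equation}\label{Z}
Z_{\pm}=r^{(1+3c_{0})/2}\,x_{\pm}\exp\Phi,\qquad Z_{0}=\min_{S}\min(Z_{+},Z_{-})>0 .
\end{equation}
Because~(\ref{Dr}) is negative, replacing $c_{0}$ by $c$ in its coefficient can only lower $D_{\pm}\ln Z_{\pm}$. Adding $(1+3c)/2$ times~(\ref{Dr}) to~(\ref{sum}), we find
\begin{equation}\label{key}
D_{\pm}\ln Z_{\pm}>\frac{1+3c^{2}}{4r}\left(x_{\mp}-x_{\pm}\right).
\end{equation}

This inequality gives a minimum principle. Fix $q\in D^{+}(S)$ and minimise $\min(Z_{+},Z_{-})$ over the compact set $J^{-}(q)\cap J^{+}(S)\subset D^{+}(S)$. Suppose that the minimum is attained off $S$, at a point where, say, $Z_{+}\leq Z_{-}$. There $x_{+}\leq x_{-}$, so~(\ref{key}) gives $D_{+}Z_{+}>0$. Moving slightly to the past along the timelike vector $D_{+}$ keeps us in the set and lowers $Z_{+}$, which is impossible. Hence $Z_{\pm}\geq Z_{0}$ throughout $D^{+}(S)$. Using $\Phi\leq0$ with~(\ref{mass}) and~(\ref{m1}), we conclude that
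\begin{equation}\label{rbound}
Z_{0}^{2}\leq Z_{+}Z_{-}\leq r^{1+3c_{0}}x_{+}x_{-}\leq2m_{1}r^{3c_{0}} .
\end{equation}

The curvature now follows from~(\ref{hess}). The sectional curvature tangent to the orbits is $2m/r^{3}$, and the mixed components are $-\nabla^{2}r/r$. The trace $\tR=\kappa(\trho-3\tp)$ then fixes the Gauss curvature of $g_{(2)}$ to be $2m/r^{3}-\kappa(\trho+\tp)/2$. Every component in the fluid frame is thus linear in $m/r^{3}$, $\trho$ and $\tp$. In particular,
\begin{equation}\label{kre}
\tR_{\mu\nu\rho\sigma}\tR^{\mu\nu\rho\sigma}=\frac{48m^{2}}{r^{6}}-\frac{16\kappa\trho\,m}{r^{3}}+\kappa^{2}\left(3\trho^{2}+2\trho\tp+3\tp^{2}\right).
\end{equation}

\begin{result}\label{r5}
In a regular model, consider any smooth solution with spherical or plane symmetry and any trapped curve $S$ as above. Throughout $D^{+}(S)$,
\begin{equation}
r^{3}\geq\left(\frac{Z_{0}^{2}}{2m_{1}}\right)^{1/c_{0}},\qquad
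0<\frac{m}{r^{3}}\leq m_{1}\left(\frac{2m_{1}}{Z_{0}^{2}}\right)^{1/c_{0}},
\end{equation}
where $m_{1}$ and $Z_{0}$ are computed from the data by~(\ref{m1}) and~(\ref{Z}). The Kretschmann scalar~(\ref{kre}), and every other polynomial invariant of the Riemann tensor of $\tg$, is bounded there.
\end{result}

Thus a compact trapped region of a fluid-filled spherical black hole cannot evolve smoothly into a singularity of Schwarzschild type. The result does not exclude shocks, which can end a smooth solution before $\tT$ reaches $T_{*}$~\cite{RendallStahl}. The bound holds up to their formation.

For plane-symmetric cosmologies on the three-torus, trapping is automatic in one time direction, as in general relativity~\cite{RendallCrush}. To see this, let $e+wu$ with $|w|<1$ be tangent to the circle $S$. At a zero of $x_{\pm}$ we have $m=0$, and~(\ref{xeq}) gives $(e+wu)x_{\pm}=\pm\frac{\kappa}{2}r(\trho\pm w\tp)$, which has a fixed non-zero sign. A periodic function cannot cross zero in only one direction, so $x_{\pm}$ never vanish. At a maximum of $r$ on $S$ we have $(1+w)x_{+}=(1-w)x_{-}$, so their signs agree. Result~\ref{r5} therefore covers the contracting time direction of every smooth plane-symmetric cosmology on the torus.

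\section{Discussion}\label{disc}

\subsection{How viable are these models?}

We compare the regular models with four natural requirements.

\begin{enumerate}[label=(\roman*)., start=1]
\item Reduce to general relativity.
\end{enumerate}

The Lagrangians~(\ref{construct}) equal the Einstein--Hilbert Lagrangian below $T_{1}$, which can be taken as high as we wish. They are, however, adapted to the equation of state. The quadratic Lagrangian needs no such adaptation, and for it $F'-1=2\alpha\kappa\Theta$ vanishes at low temperature. We have not compared either with observations.

\begin{enumerate}[label=(\roman*)., start=2]
\item Be stable and have a well-posed Cauchy problem.
\end{enumerate}

A regular model is equivalent to Einstein gravity with a fluid obeying $\trho>3\tp>0$ and~(\ref{c0}). It has no additional propagating mode, and its sound waves are stable and causal. Its Cauchy problem is well posed over the entire running from $h=1$ to $h=2$. For this matter, that settles the question left open in Ref.~\cite{Coumbe19}.

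\begin{enumerate}[label=(\roman*)., start=3]
\item Account for the small initial Weyl curvature.
\end{enumerate}

At a regular big bang the conformal class of $g$ extends smoothly across a spacelike surface. This is the conformal form of Penrose's hypothesis that underlies the notion of an isotropic singularity~\cite{Goode,Anguige}. In the fluid frame the Weyl components of $g$ are $\phi$ times those of $\tg$, and so they are $O(T^{2})$. Since $\rho$ grows like $T^{4}$,
\begin{equation}
\frac{|C_{abcd}|}{\kappa\rho}=O(T^{-2})\to0 .
\end{equation}
In general relativity, perfect-fluid singularities of this kind are very special, with only the three-metric as free data~\cite{Anguige}. Here the shear can be prescribed as well. The behaviour occurs in every non-tilted homogeneous model and is stable under nonlinear inhomogeneous perturbations. In this sense the question raised in Ref.~\cite{Coley} has a positive answer in AWIG. We have not shown that it holds for generic inhomogeneous data.

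\begin{enumerate}[label=(\roman*)., start=4]
\item Be geodesically complete.
\end{enumerate}

This requirement is not met, and no other stable choice of $F$ would make $\tg$ complete. By~(\ref{energy}) the strong energy condition holds in the Einstein frame. If a Cauchy surface has expansion at least $\theta_{0}>0$, Hawking's theorem limits every past-directed timelike curve from it to a $\tg$-length of $3/\theta_{0}$~\cite{HawkingEllis}. In a regular model $\phi$ has a positive lower bound, so lengths measured with $g$ are bounded too. The metric $g$ degenerates on $B$, where $\cR$ and $\rho$ diverge. The continuation beyond $B$ is only a device and is not a solution of AWIG.

Matter is also essential. The Schwarzschild and Kasner metrics solve~(\ref{field}) in vacuum with $F'=1$, and they remain singular for every Lagrangian considered here.

\subsection{Quantum gravity}

Our results are classical and do not bear on the renormalizability of AWIG, for which see Ref.~\cite{Coumbe26}. They do allow for part of the conformal anomaly. The conditions~(\ref{hot}) admit a trace that behaves like $T^{4}/\ln^{2}T$, as in an asymptotically free plasma, and Result~\ref{r1} then still supplies a regular model. The curvature terms in the anomaly are not included, nor are viscosity and departures from local equilibrium.

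\section{Conclusions}

For Palatini $F(\cR)$ gravity with a hot fluid, stability and finite Einstein-frame curvature require a limiting temperature, and a limiting temperature requires Weyl invariance in the ultraviolet. Lagrangians with this property exist for every hot fluid. For a broad family of fluids, $\cR+\alpha\cR^{2}$ is one of them.

In these models the Ricci invariants obey a universal bound. All curvature invariants of $\tg$ are finite at the big bang of every non-tilted homogeneous cosmology, and of an open set of cosmologies without symmetry. The Kretschmann scalar is also bounded in the smooth development of arbitrarily large compact trapped data with spherical or plane symmetry. Control of the Weyl tensor, which was an assumption in the original proposal, follows in each case from the field equations. Generic large data without symmetry, evolution through shocks, and collapse at a regular centre remain open.

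\end{document}
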